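\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\dbar}{\bar\partial}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\C}{\mathbb C}
\newcommand{\ch}{\mathcal H}
\newcommand{\cl}{\mathcal L}
\newcommand{\ce}{\mathcal E}
\newcommand{\cv}{\mathcal V}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\ip}[1]{\langle#1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lev}{Lev}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}

\title{Direct Images with Weakly Pseudoconvex Fibers}
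\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the curvature of the field of Bergman spaces of a K\"ahler family of domains is the infimum of an explicit energy. It follows that a pseudoconvex family, twisted by a Nakano semipositive vector bundle, has nonnegative Nakano curvature. Nothing is assumed about the Neumann operators or the neighborhood bases of the fibers. In a Stein manifold, the curvature of such a family vanishes exactly when the family is locally a product.
\end{abstract}
\maketitle

\section{Introduction}

Consider a holomorphic submersion $\wt\pi:\wt X\to B$, with fibers $\wt X_b$ of dimension $n$ and base of dimension $m$, and a hermitian holomorphic vector bundle $(E,h)\to\wt X$ of any rank. By a \emph{smooth family of domains} we mean a set $X=\{\rho<0\}$, where $\rho$ is smooth, $\wt\pi$ is proper on $\{\rho\le0\}$, and $0$ is a regular value of each $\rho|_{\wt X_b}$. The fibers $X_b=X\cap\wt X_b$ carry the Bergman spaces
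\[
\ch_b=\Big\{f\in H^0(X_b,K_{X_b}\otimes E):\ i^{n^2}\int_{X_b}\ip{f\wedge\bar f,h}<\infty\Big\}.
\]
The curvature of $\ch\to B$ is understood as in \cite{Var24,Upa23}. It is a hermitian form $Q_b$ on $T^{1,0}_{B,b}\otimes A_b$, given by the Gauss formula. Here $A_b\subset\ch_b$ consists of the sections having a smooth extension to $\ol X$ whose fiberwise $\dbar$ vanishes to second order along $X_b$. Nonnegative Nakano curvature means $Q_b\ge0$. An \emph{iBLS structure} realizes $Q_b$ by densely defined operators (Section \ref{abstract}). Our main result is the following.

\begin{theorem}\label{main}
Let $X$ be a smooth family of domains with Levi pseudoconvex boundary, and let $(E,h)$ be Nakano semipositive on $X$.
\begin{enumerate}
\item If $\wt X$ is K\"ahler, then $Q_b\ge0$ for every $b\in B$. If moreover $X_b$ is connected, and either $\partial X$ is strictly pseudoconvex at one point of $\partial X_b$ or $h$ is Nakano positive at one point of $X_b$, then $Q_b$ is positive definite.
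\item If $\wt X$ is Stein, then $A_b$ contains every element of $\ch_b$ that is smooth on $\ol X_b$, it is dense in $\ch_b$, and $\ch$ is an iBLS field with nonnegative Nakano curvature.
\end{enumerate}
\end{theorem}

Upadrashta \cite[Theorem 1.1]{Upa23} states Nakano nonnegativity for a line bundle on a Stein manifold under two further hypotheses: each fiber has a compact Neumann operator on $(0,1)$-forms, and each fiber has a Stein neighborhood basis. Theorem \ref{main} removes both and allows any rank. The inequality itself needs only a K\"ahler form.

For products and for compact fibers, positivity is due to Berndtsson \cite{Ber09}; see \cite{MT08,LY14,Var24} for vector bundles on compact fibers. X.~Wang \cite{Wan17} treated line bundles when $\rho$ is strictly plurisubharmonic on the fibers. Qin \cite{Qin24} treated vector bundles on families in $\C^m\times\C^n$ for which $\rho$ is, in addition, plurisubharmonic. He obtained strict positivity when $\rho$ is strictly plurisubharmonic.

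Theorem \ref{main} comes from an exact formula. Put $W=K_{\wt X/B}\otimes E$. A \emph{lift} of $F\in T^{1,0}_{B,b}\otimes A_b$ is a smooth section $V$ of $T^{1,0}_{\wt X}\otimes W$ over $\ol X_b$ with $d\wt\pi(V)=F$, and with $\partial\rho(V)=0$ on $\partial X_b$. Its \emph{energy} is
\begin{equation}\label{energy}
\ce(V)=\int_{X_b}\Theta(V)\,d\lambda+\norm{\dbar V}^2+\int_{\partial X_b}\Lev(V)\,d\sigma .
\end{equation}
Here $\Theta(V)$ is the Nakano form of $(E,h)$ and $\Lev(V)$ is the Levi form of $\partial X$. The measures are described in Section \ref{notation}.

\begin{theorem}[= Theorem \ref{formula}]\label{formulaintro}
If $\wt X$ is K\"ahler, then for every smooth family of domains and every $(E,h)$,
\[
Q_b(F)=\inf\{\ce(V): V\text{ is a lift of }F\}.
\]
\end{theorem}

No pseudoconvexity or curvature assumption is made here, and $\dbar$ need not have closed range. The introduction of \cite{Upa23} points out the need for an exact formula from which positivity can be read off. Theorem \ref{formulaintro} is such a formula.

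Optimizing over lifts is a version of Berndtsson's choice of representatives \cite{Ber09}. Its real analogue is the variational formula of Ball, Barthe and Naor \cite{BBN03} for marginals. On a weakly pseudoconvex fiber one cannot expect an optimal representative that is smooth up to the boundary. We use only a minimizing sequence, and H\"ormander's density lemma supplies one.

We also determine the case of equality.

\begin{theorem}[= Theorem \ref{flat}]\label{flatintro}
In the situation of Theorem \ref{main}(2), the forms $Q_b$ vanish for all $b$ if and only if $(E,h)\to X\to B$ is locally a holomorphic product, by a trivialization of $X$ that is smooth up to the boundary.
\end{theorem}

For strictly pseudoconvex fibers, flatness criteria were given in \cite[Theorem 2.17]{Wan17} and \cite{Qin24}. In general the difficulty is the boundary regularity of the trivializing vector fields. We obtain it from Lemma \ref{regular}, which holds even when the Neumann operator is not globally regular.

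\subsection{Scope of results}
The proofs use the ambient manifold only through the following conditions at a point $b$.
\begin{enumerate}
\item[(K)] Near $\ol X_b$ in $\wt X$ there is a closed real $(1,1)$-form $\omega$ that is positive on $\wt X_b$.
\item[(S)] $X_b$ is pseudoconvex and $\ol X_b$ lies in some Stein open subset of $\wt X_b$.
\end{enumerate}
These may replace ``K\"ahler'' and ``Stein'' above. Condition (S) implies (K): take $\omega=i\partial\dbar\psi$, where $\psi$ is a smooth extension of a strictly plurisubharmonic function. Under (K) alone we do not claim that $A_b$ is dense.

Pseudoconvexity of $X$ cannot be dropped. Under (S) it is necessary whenever the strictly pseudoconvex points are dense in each $\partial X_b$ (Proposition \ref{converse}).

\subsubsection{An example with a worm fiber}
Let $\Omega=\{\rho_0<0\}\subset\C^n$ be any smoothly bounded pseudoconvex domain. Choose $\rho_0$ strictly plurisubharmonic near some boundary point, and let $\chi$ be a cutoff function supported there and equal to $1$ at that point. Put
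\[
\rho(t,z)=\rho_0(z)+|t|^2\chi(z)^2,\qquad t\in\C,\ |t|<\varepsilon .
\]
For small $\varepsilon$ and $z$ in the support of $\chi$, the complex Hessian of $\rho$ on a vector $(\tau,\zeta)$ is at least $c|\zeta|^2+\frac12\chi^2|\tau|^2$. Elsewhere $X$ is a product. So for the trivial bundle, Theorem \ref{main} gives positive definite curvature at every $t$. One may take for $\Omega$ a worm domain, with no Stein neighborhood basis \cite{DF77} and with a Neumann operator that is not globally regular \cite{Chr96}.

\subsection{Organization of the paper}
Section 2 recalls iBLS fields and proves two lemmas on Hilbert spaces. Section 3 contains an integral identity for twisted vector fields, and Section 4 constructs the iBLS structure. Theorems \ref{formulaintro} and \ref{main} are proved in Section 5, and Theorem \ref{flatintro} in Section 6. We take definitions from \cite{Upa23} but none of its estimates; see Remark \ref{correction}.

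\section{Abstract Hilbert Fields}\label{abstract}

\subsection{iBLS fields}
We recall what we need from \cite{LS14,Var24,Upa23}, in local coordinates $t^1,\dots,t^m$ on $B$. A \emph{BLS field} is a family $\cl\to B$ of Hilbert spaces with a sheaf of smooth sections, whose values are dense in each fiber, and a connection $D_j,D_{\bar j}$ satisfying
\begin{equation}\label{compat}
\partial_j(f,g)=(D_jf,g)+(f,D_{\bar j}g).
\end{equation}
Let $\ch_b\subset\cl_b$ be closed subspaces, with orthogonal projections $P$, and put $P^\perp=1-P$. A \emph{tuning} assigns to each $b$ a vector space $\Sigma_b$ of germs of smooth sections $f$ with $f(b)\in\ch_b$. The space of these values is denoted $\Sigma_b(b)$. For $f,g\in\Sigma_b$ set
\begin{equation}\label{gauss}
Q_{j\bar k}(f,g)=([D_j,D_{\bar k}]f,g)_b-(P^\perp D_jf,P^\perp D_kg)_b .
\end{equation}

\begin{definition}\label{ibls}
The triple $(\ch,\cl,\Sigma)$ is an \emph{iBLS field} if for all $b,j,k$:
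\begin{enumerate}[label=(\roman*)]
\item for $f\in\Sigma_b$ we have $(D_{\bar j}f)(b)\in\ch_b$, and also $(D_jf)(b)\in\ch_b$ if $f(b)=0$;
\item $\Sigma_b(b)$ is dense in $\ch_b$;
\item for $f\in\Sigma_b$ the functional $Q_{j\bar k}(f,\cdot)$ is continuous on $\Sigma_b(b)$.
\end{enumerate}
\end{definition}

By \eqref{compat}, $([D_j,D_{\bar k}]f,g)=(f,[D_k,D_{\bar j}]g)$. So (i) alone implies that \eqref{gauss} depends only on $f(b)$ and $g(b)$. For $F=\sum\partial_j\otimes f^j$ with $f^j\in\Sigma_b(b)$, the \emph{curvature form} is
\[
Q_b(F)=\sum_{j,k}Q_{j\bar k}(f^j,f^k).
\]
Conditions (ii) and (iii) give the curvature operators, defined by $(\Theta^\ch_{j\bar k}f,g)=Q_{j\bar k}(f,g)$.

\subsection{Two lemmas on Hilbert spaces}
The first lemma shows that (iii) can be achieved by shrinking the tuning.

\begin{lemma}\label{shrink}
Let $q_1,\dots,q_N$ be sesquilinear forms on a dense subspace $A$ of a separable Hilbert space. There is a dense subspace $A'\subset A$ such that $q_i(f,\cdot)$ is continuous on $A'$ for all $i$ and all $f\in A'$.
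\end{lemma}

\begin{proof}
Let $\phi$ be an antilinear functional on a dense subspace $S$, and let $S_0\subset S$ have finite dimension. Then $\phi$ is continuous on some dense subspace between $S_0$ and $S$. Indeed, if $\phi$ is discontinuous, choose a continuous $\phi'$ equal to $\phi$ on $S_0$. The kernel of the discontinuous functional $\phi-\phi'$ is dense and has the required property.

Take a sequence $(y_\nu)$ all of whose tails are dense, and put $A^0=A$. Inductively choose $e_\nu\in A^{\nu-1}$ with $\norm{e_\nu-y_\nu}<1/\nu$. Applying the first paragraph $N$ times, choose a dense $A^\nu\subset A^{\nu-1}$ that contains $e_1,\dots,e_\nu$ and on which every $q_i(e_\nu,\cdot)$ is continuous. The span $A'$ of the $e_\nu$ is dense and lies in every $A^\nu$.
\end{proof}

\begin{lemma}\label{complex}
Let $T:H_0\to H_1$ and $S:H_1\to H_2$ be closed densely defined operators with $ST=0$. Given $u\perp\ker T$, $a_0\in\Dom S$ and $\varepsilon>0$, there is $a\in\Dom T^*\cap\Dom S$ with $\norm{T^*a-u}<\varepsilon$ and $Sa=Sa_0$.
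\end{lemma}

\begin{proof}
The range of $T^*$ is dense in $(\ker T)^\perp$, so $\norm{T^*a_1-u}<\varepsilon$ for some $a_1$. Let $\Pi$ be the orthogonal projection onto $\ker S$. Since $(\ker S)^\perp\subset\ker T^*$, we may take $a=\Pi a_1+(1-\Pi)a_0$.
\end{proof}

\section{The geometric setup}

\subsection{Notation}\label{notation}
Fix coordinates $t$ on $B$ and complete them to local coordinates $(x^p)=(t^j,z^\alpha)$ on $\wt X$. The indices $j,k$ refer to the base, $\alpha,\beta,\gamma$ to the fiber, and $p,q$ to all variables. Repeated indices are summed. ``Smooth'' includes smoothness up to the boundary.

We identify a section $f\,dz$ of $W$, where $dz=dz^1\wedge\dots\wedge dz^n$, with the local section $f$ of $E$. Write $\ip{\cdot,\cdot}$ for $h$. Put $d\lambda=i^{n^2}dz\wedge d\bar z$, and define $d\sigma$ on $\partial X_t$ by $d\lambda=d\rho\wedge d\sigma$. The expressions $\ip{f,g}d\lambda$ and $\ip{f,g}d\sigma$ do not depend on the choice of $z$, and $(f,g)_t=\int_{X_t}\ip{f,g}d\lambda$. The Chern connection of $E$ has components $\nabla_p,\partial_{\bar p}$ and curvature $\Theta_{p\bar q}=[\nabla_p,\partial_{\bar q}]$.

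A \emph{twisted vector field} is a smooth section $V=\partial_p\otimes V^p$ of $T^{1,0}_{\wt X}\otimes W$. We set
\[
\Theta(V)=\ip{\Theta_{p\bar q}V^p,V^q},\qquad \Lev(V)=\rho_{p\bar q}\ip{V^p,V^q},\qquad \dv V=\nabla_pV^p .
\]
Since $t$ is fixed, the Jacobian of a change of coordinates equals its fiberwise Jacobian. Hence $\dv V$ is a well defined section of $W$. Nakano semipositivity means $\Theta(V)\ge0$.

We call $V$ \emph{vertical} if all $V^j$ vanish, and \emph{tangential} if $\rho_pV^p=0$ on the boundary. Let $\cv_t$ be the space of vertical tangential fields on $\ol X_t$. If $\partial X$ is pseudoconvex, then $\Lev(V)\ge0$ on the boundary for tangential $V$.

\subsection{Horizontal lifts}
By a partition of unity there are smooth fields $\xi_j=\partial_j+\xi_j^\alpha\partial_\alpha$ with $\xi_j\rho=0$ on $\partial X$. We fix them. If $Y$ is a smooth $(1,0)$-vector field on $\ol X$ with values in fiberwise volume forms, then
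\begin{equation}\label{stokes}
\int_{X_t}\partial_pY^p\,d\lambda=\partial_j\int_{X_t}Y^j\,d\lambda+\int_{\partial X_t}\rho_pY^p\,d\sigma .
\end{equation}
For vertical $Y$ this is the divergence theorem. For $Y=\xi_jY^j$ it follows by differentiating along the flows of the real and imaginary parts of $\xi_j$, which preserve $\partial X$. Every $Y$ is a sum of fields of these two kinds. In particular,
\begin{equation}\label{adjoint}
(\dv v,g)_t=-\int_{X_t}\ip{v^\alpha,\partial_{\bar\alpha}g}\,d\lambda,\qquad v\in\cv_t .
\end{equation}
Smooth $g$ are dense in $\Dom\dbar$ for the graph norm, so \eqref{adjoint} holds on $\Dom\dbar$. Thus $\dv v\perp\ch_t$.

We also use Morrey's trick. If $V$ is tangential and $\zeta\in T^{1,0}_{\partial X}$, then applying $\bar\zeta$ to $\rho_pV^p$ gives
\begin{equation}\label{morrey}
\rho_p\,\bar\zeta V^p=-\rho_{p\bar q}\,\ol{\zeta^q}\,V^p .
\end{equation}

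\subsection{Calculations involving divergences}

\begin{lemma}\label{bochner}
Let $V$ be a tangential twisted vector field on $\ol X$. For every $t$,
\begin{multline*}
\int_{X_t}\big(\Theta(V)+\ip{\partial_{\bar q}V^p,\partial_{\bar p}V^q}\big)d\lambda+\int_{\partial X_t}\Lev(V)\,d\sigma-\norm{\dv V}_t^2\\
=\partial_j\int_{X_t}\ip{\partial_{\bar q}V^j,V^q}\,d\lambda-\partial_{\bar k}(\dv V,V^k)_t .
\end{multline*}
\end{lemma}

\begin{proof}
Apply \eqref{stokes} to $Y^p=\ip{V^p,\dv V}$. There is no boundary term, and after conjugation we obtain
\begin{equation}\label{first}
\norm{\dv V}_t^2+\int_{X_t}\ip{\partial_{\bar q}\dv V,V^q}\,d\lambda=\partial_{\bar k}(\dv V,V^k)_t .
\end{equation}
Next take $Y^p=\ip{\partial_{\bar q}V^p,V^q}$. Then
\[
\partial_pY^p=\ip{\partial_{\bar q}\dv V,V^q}+\Theta(V)+\ip{\partial_{\bar q}V^p,\partial_{\bar p}V^q},
\]
and $\rho_pY^p=-\Lev(V)$ on $\partial X$ by \eqref{morrey}. Insert this in \eqref{stokes} and subtract \eqref{first}.
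\end{proof}

\section{Concrete Hilbert Fields}

\subsection{The ambient field and its tuning}
Let $\cl_t=L^2(X_t,W)$. The smooth sections of $\cl$ are the smooth sections of $W$ on $\ol X$ over open subsets of $B$. Set
\[
D_jf=\dv(\xi_j\otimes f),\qquad D_{\bar j}f=\bar\xi_jf .
\]
These are the twisted Lie derivatives $L^{1,0}_{\xi_j}$ and $L^{0,1}_{\bar\xi_j}$ of \cite{Var24,Upa23}. Formula \eqref{stokes} with $Y=\xi_j\ip{f,g}$ gives \eqref{compat}, so $\cl$ is a BLS field. Define
\[
\Sigma_b=\{f:\ \partial_{\bar\alpha}f=O(|t-b|^2)\text{ for all }\alpha\},\qquad A_b=\Sigma_b(b).
\]
This is the tuning of \cite[Section 4.2]{Upa23}. Indeed, for $f$ holomorphic on $X_b$, the two conditions imposed there read $\partial_{\bar j}\partial_{\bar\alpha}f=0$ and $\partial_j\partial_{\bar\alpha}f=0$ on $X_b$.

Let $f\in\Sigma_b$. On $X_b$ the section $D_{\bar j}f=\partial_{\bar j}f$ is holomorphic, and
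\begin{equation}\label{dbarD}
\partial_{\bar\beta}D_jf=\nabla_\alpha\big((\partial_{\bar\beta}\xi_j^\alpha)f\big)-\xi_j^p\,\Theta_{p\bar\beta}f .
\end{equation}
The right side vanishes if $f|_{X_b}=0$. Hence Definition \ref{ibls}(i) holds, and $Q_b$ is defined on $T^{1,0}_{B,b}\otimes A_b$ for every smooth family.

\subsection{The iBLS structure}
We use the following known result.

\begin{theorem}[Kohn \cite{Koh73,Koh77}, Catlin \cite{Cat80}]\label{kohn}
Let $\Omega$ be a relatively compact pseudoconvex domain with smooth boundary in a Stein manifold, and let $W$ be a holomorphic vector bundle on that manifold.
\begin{enumerate}[label=(\alph*)]
\item Every $\dbar$-closed $W$-valued $(0,1)$-form smooth on $\ol\Omega$ is $\dbar$ of a section smooth on $\ol\Omega$.
\item The holomorphic sections smooth on $\ol\Omega$ are dense among the $L^2$ holomorphic sections.
\end{enumerate}
\end{theorem}

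The bundle case reduces to the scalar case, since $W$ is a holomorphic direct summand of a trivial bundle. Part (b) also follows directly from \cite{Koh73}. For each $\ell$, some weighted Bergman projection is bounded on the Sobolev spaces $H^\ell$ and $H^{\ell+1}$. So holomorphic functions in $H^{\ell+1}$ are dense among those in $H^\ell$, and successive approximations with error $2^{-\ell}\varepsilon$ in $H^\ell$ have a smooth limit.

\begin{proposition}\label{structure}
If (S) holds at $b$, then $A_b$ is the space of holomorphic sections smooth on $\ol X_b$, and it is dense in $\ch_b$. If (S) holds at every point, there is a tuning $\Sigma'\subset\Sigma$ for which $(\ch,\cl,\Sigma')$ is an iBLS field.
\end{proposition}

\begin{proof}
Take $b=0$. Let $f$ be holomorphic and smooth on $\ol X_0$, and extend it smoothly to $\ol X$. Its fiberwise $\dbar$ vanishes on $X_0$, so it has the form $t^ja_j+\bar t^ja_j'+O(|t|^2)$. The forms $a_j,a_j'$ are well defined and smooth on $\ol X_0$. They are $\dbar$-closed, since in a local holomorphic frame they are the fiberwise $\dbar$ of $\partial_jf$ and $\partial_{\bar j}f$.

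Solve $\dbar u_j=a_j$ and $\dbar u_j'=a_j'$ by Theorem \ref{kohn}(a), and extend the solutions smoothly. Then $f-t^ju_j-\bar t^ju_j'\in\Sigma_0$. This identifies $A_0$, which is dense by Theorem \ref{kohn}(b).

Finally apply Lemma \ref{shrink} to the forms $Q_{j\bar k}$ on each $A_b$, and put $\Sigma'_b=\{f\in\Sigma_b:f(b)\in A_b'\}$.
\end{proof}

\begin{remark}
The tuning $\Sigma'$ is not canonical. All our statements about $Q_b$ hold on the whole of $A_b$, and so apply to every choice of $\Sigma'$.

If the Neumann operators $N$ on $E$-valued $(n,1)$-forms are globally regular, one can take $\Sigma'=\Sigma$. Indeed, $P^\perp D_jf=\dbar^*a$ with $a=N\dbar D_jf$ smooth, so $(P^\perp D_jf,P^\perp D_kg)=(a,\dbar D_kg)$. By \eqref{dbarD} this involves one derivative of $g|_{X_b}$. As $g$ is holomorphic, we can make that derivative tangent to $\partial X_b$ by adding a $(0,1)$-vector field. Integration by parts then gives a bound $C\norm g$.
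\end{remark}

\section{Curvature formula}

\subsection{The energy of a lift}
Assume (K) at $b$ and write $\omega=ig_{p\bar q}dx^p\wedge d\bar x^q$. Norms of tensors on $X_b$ are normalized so that the $\partial_\alpha$, the $d\bar z^\beta$, and the $d\bar z^\beta\wedge d\bar z^\gamma$ with $\beta<\gamma$ are orthonormal where $g_{\alpha\bar\beta}=\delta_{\alpha\beta}$.

The lifts of $F=\partial_j\otimes f^j$ are the fields
\[
V=V_0+v,\qquad V_0=\xi_j\otimes f^j,\quad v\in\cv_b .
\]
Since $V^j=f^j$ is holomorphic, the $(0,1)$-form $\dbar V$ on $X_b$ has vertical values. This gives meaning to the norm in \eqref{energy}. To $V$ we attach the $W$-valued $(0,1)$-form $V^\flat=g_{p\bar\gamma}V^pd\bar z^\gamma$ on $\ol X_b$.

We need H\"ormander's density lemma. On a relatively compact smooth domain in a hermitian manifold, the bundle-valued $(0,1)$-forms that are smooth up to the boundary and lie in $\Dom\dbar^*$ are dense in $\Dom\dbar\cap\Dom\dbar^*$, for the norm $\norm a+\norm{\dbar a}+\norm{\dbar^*a}$. See \cite[Proposition 2.1.1]{Hor65} and \cite[Lemma 3.5.1]{MM07}.

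\begin{theorem}\label{formula}
Assume (K) at $b$. For every $F\in T^{1,0}_{B,b}\otimes A_b$ and every lift $V=V_0+v$,
\begin{equation}\label{identity}
Q_b(F)=\ce(V)-\big\|\dbar V^\flat\big\|^2-\norm{P^\perp D_jf^j+\dv v}^2 .
\end{equation}
Moreover, $Q_b(F)=\inf_V\ce(V)$.
\end{theorem}

\begin{proof}
Take $b=0$. Extend each $f^j$ to an element of $\Sigma_0$, and extend $v$ to a vertical tangential field on $\ol X$. We evaluate Lemma \ref{bochner} at $t=0$.

Since $\partial_{\bar\beta}f^j=O(|t|^2)$, we have
\begin{align*}
\int_{X_t}\ip{\partial_{\bar q}V^j,V^q}\,d\lambda&=(D_{\bar k}f^j,f^k)_t+O(|t|^2),\\
(\dv V,V^k)_t&=(D_jf^j,f^k)_t+O(|t|^2),
\end{align*}
where the second line uses \eqref{adjoint}. By \eqref{compat}, the right side in the lemma is therefore
\[
([D_j,D_{\bar k}]f^j,f^k)+(D_{\bar k}f^j,D_{\bar j}f^k)-\norm{D_jf^j}^2 .
\]
On the left side, $\partial_{\bar\beta}f^j=0$ on $X_0$ gives
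\[
\ip{\partial_{\bar q}V^p,\partial_{\bar p}V^q}=\ip{\partial_{\bar\beta}V^\alpha,\partial_{\bar\alpha}V^\beta}+\ip{D_{\bar k}f^j,D_{\bar j}f^k},
\]
and $\dv v\perp\ch_0$ gives
\[
\norm{\dv V}^2=\norm{PD_jf^j}^2+\norm{P^\perp D_jf^j+\dv v}^2 .
\]
Comparing with \eqref{gauss}, we find
\begin{multline}\label{nonkahler}
Q_0(F)=\int_{X_0}\big(\Theta(V)+\ip{\partial_{\bar\beta}V^\alpha,\partial_{\bar\alpha}V^\beta}\big)d\lambda+\int_{\partial X_0}\Lev(V)\,d\sigma\\
-\norm{P^\perp D_jf^j+\dv v}^2 .
\end{multline}

Because $\omega$ is closed, $\partial_{\bar\beta}g_{p\bar\gamma}$ is symmetric in $\beta,\gamma$. Hence $\dbar V^\flat=g_{\alpha\bar\gamma}\partial_{\bar\beta}V^\alpha\,d\bar z^\beta\wedge d\bar z^\gamma$. At a point where $g_{\alpha\bar\beta}=\delta_{\alpha\beta}$,
\[
|\dbar V^\flat|^2=\sum_{\beta<\gamma}|\partial_{\bar\beta}V^\gamma-\partial_{\bar\gamma}V^\beta|^2=|\dbar V|^2-\ip{\partial_{\bar\beta}V^\alpha,\partial_{\bar\alpha}V^\beta}.
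\]
This turns \eqref{nonkahler} into \eqref{identity}.

It remains to make the last two terms of \eqref{identity} small simultaneously. The map $v\mapsto v^\flat$ is a bijection from $\cv_0$ onto the smooth $(0,1)$-forms in $\Dom\dbar^*$, and $\dbar^*v^\flat=-\dv v$ by \eqref{adjoint}. Thus
\[
\ce(V)-Q_0(F)=\big\|\dbar V_0^\flat+\dbar v^\flat\big\|^2+\big\|P^\perp D_jf^j-\dbar^*v^\flat\big\|^2 .
\]
Apply Lemma \ref{complex} to the $L^2$ Dolbeault complex of $W$ on $X_0$, with $u=P^\perp D_jf^j$ and $a_0=-V_0^\flat$. It yields $a\in\Dom\dbar\cap\Dom\dbar^*$ with $\dbar a=-\dbar V_0^\flat$ and $\norm{\dbar^*a-u}<\varepsilon$. By the density lemma, $a$ is a limit of forms $v^\flat$ in the graph norm. Therefore $\inf\ce(V)-Q_0(F)\le\varepsilon^2$.
\end{proof}

\subsection*{Proof of Theorem \ref{main}}
Suppose that $c$ and $c'$ are continuous functions with $\Theta(V)\ge c\sum_j|V^j|^2$ on $\ol X_b$ for all $V$, and $\Lev(V)\ge c'\sum_j|V^j|^2$ on $\partial X_b$ for tangential $V$. Every lift of $F$ has $V^j=f^j$, so Theorem \ref{formula} gives
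\begin{equation}\label{lower}
Q_b(F)\ge\sum_j\int_{X_b}c\,|f^j|^2d\lambda+\sum_j\int_{\partial X_b}c'|f^j|^2d\sigma .
\end{equation}
Under our hypotheses we may take $c=c'=0$, and so $Q_b\ge0$.

Under either additional hypothesis in (1), we may take $c,c'\ge0$ with one of them positive on a nonempty open set. If $Q_b(F)=0$, each $f^j$ then vanishes on an open subset of $X_b$ or of $\partial X_b$. Since $X_b$ is connected, $F=0$. This proves (1). Part (2) follows from (1) and Proposition \ref{structure}. \qed

\begin{remark}\label{correction}
When $Q_b\ge0$, taking $v=0$ in \eqref{identity} gives $\norm{P^\perp D_jf^j}^2\le\ce(V_0)$. In \cite[Theorem 1.6]{Upa23} this estimate is stated without the boundary integral, and that form is used in the proof of Theorem 1.1 there. The boundary integral cannot be omitted.

To see this, let $X$ be the product of a disc with the unit ball $\Omega\subset\C^2$, with the trivial bundle and metric. Take $f=dz_1\wedge dz_2$ and
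\[
\xi=\partial_t+(2-2|z_1|^2-|z_2|^2)\,\partial_{z_1}-\bar z_1z_2\,\partial_{z_2}.
\]
Then $\xi(|z|^2)=2\bar z_1(1-|z|^2)$, so $\xi$ is a horizontal lift. The matrix $\partial_{\bar\beta}\xi^\alpha$ is symmetric, so the lift is even primitive. The section $\dv(\xi\otimes f)=-3\bar z_1f$ is orthogonal to the Bergman space, and $|\dbar\xi|^2=4|z_1|^2+2|z_2|^2$. With $I=\int_\Omega|z_1|^2d\lambda$, the estimate without its boundary term would say $9I\le6I$. The boundary integral equals $3I$.
\end{remark}

\subsection{Necessity of pseudoconvexity}
Xu and Yang \cite{XY25} prove a converse to Berndtsson's theorem on Bergman kernels by varying the plurisubharmonic weight. For smooth families, the curvature of one metric already constrains the Levi form.

\begin{proposition}\label{converse}
Assume (S) at $b$ and let $h$ be arbitrary. Suppose that $Q_b(\tau\otimes f)\ge-C|\tau|^2\norm f^2$ for all $\tau$ and all $f\in A_b$. Then the Levi form of $\partial X$ is semipositive at every strictly pseudoconvex point $x$ of $\partial X_b$.
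\end{proposition}

\begin{proof}
Suppose the Levi form is negative on some $\zeta\in T^{1,0}_{\partial X,x}$. Since $X_b$ is pseudoconvex, $\tau=d\wt\pi(\zeta)\ne0$. Extend $\zeta$ to a horizontal lift $\xi$ of $\tau$.

We use the standard construction of a peak function (compare \cite{HS77}). Take $\phi$ holomorphic near $x$ in $\wt X_b$, with $\phi(x)=0$ and $\operatorname{Re}\phi>0$ at the other nearby points of $\ol X_b$. Let $\chi\ge0$ be a cutoff with small support, equal to $1$ near $x$. Solve $\dbar u=\dbar\chi/\phi$ by Theorem \ref{kohn}(a). For a large constant $C_1$, the function
\[
g=\exp\big(-(\chi/\phi-u+C_1)^{-1}\big)
\]
is holomorphic and smooth on $\ol X_b$, with $g(x)=1$ and $|g|<1$ elsewhere.

Choose $f_0\in A_b$ with $f_0(x)\ne0$. By Hopf's lemma there is a small collar neighborhood $U$ of $x$ on which the inward derivative of $\log|g|$ is at most $-c<0$. We may also assume that $\partial\dbar\rho(\xi,\bar\xi)\le-c$ and $|f_0|\ge c$ on $U$.

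Put $f_N=g^Nf_0$ and $\mu_N=\int_{U\cap\partial X_b}|f_N|^2d\sigma$. Then $\mu_N^{1/N}\to1$, while $f_N$ is exponentially small outside $U$. Integration in the normal variable gives $\int_U|f_N|^2d\lambda=O(\mu_N/N)$. Hence $\norm{f_N}^2=o(\mu_N)$ and
\[
Q_b(\tau\otimes f_N)\le\ce(\xi\otimes f_N)\le-c\mu_N+o(\mu_N).
\]
This contradicts the hypothesis.
\end{proof}

\section{Vanishing of the curvature}

In this section (S) holds at $b$. We take $\omega=i\partial\dbar\psi$, where $\psi$ is smooth near $\ol X_b$ and strictly plurisubharmonic on the fibers.

\subsection{Regularity of tangential vector fields}
In the next two lemmas $E$ is arbitrary, so $W$ can be any holomorphic vector bundle. The first proof follows Kohn's method \cite{Koh73} of absorbing commutators by a large weight, here with the opposite sign. The equation under study does not involve the weight, so a different weight can be used at each Sobolev level.

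\begin{lemma}\label{regular}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For each $\ell$ there are $\ell'$ and $C$ such that $\norm v_{H^\ell}\le C\norm{\dbar v}_{H^{\ell'}}$ for all $v\in\cv_t$ and all $t$ in a fixed neighborhood of $b$. In particular, a holomorphic element of $\cv_t$ is zero.
\item Suppose that $v_\nu\in\cv_b$, that $v_\nu\to v$ and $\dbar v_\nu\to\dbar v$ in $L^2$, and that $\dbar v$ is smooth on $\ol X_b$. Then $v\in\cv_b$, and $v_\nu\to v$ on $\partial X_b$ as distributions.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Omega=X_b$ and $G=T^{1,0}_{\wt X_b}\otimes W$. Let $G'\subset G|_{\partial\Omega}$ be the subbundle of tangential elements. Let $L$ be the endomorphism of $G'$ that represents $\Lev$, extended by zero on the orthogonal complement. We treat a field $v$ as in (b); this includes every $v\in\cv_b$.

\smallskip
\emph{Step 1: a weighted inequality.}
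Apply \eqref{identity} to $F=0$, the metric $he^{s\psi}$, and the lift $e^{-s\psi/2}u$ with $u\in\cv_b$. It shows that the energy of this lift is nonnegative. The curvature of $he^{s\psi}$ is $\Theta_{p\bar q}-s\psi_{p\bar q}$, so
\begin{equation}\label{weighted}
(s-C_0)\norm u^2\le\norm{\dbar u-\tfrac s2\dbar\psi\otimes u}^2+(Lu,u)_{\partial\Omega},
\end{equation}
with $C_0$ independent of $s$. By density, \eqref{weighted} holds for all $u\in H^1$ with boundary values in $G'$.

\smallskip
\emph{Step 2: boundary values.}
Use $r=-\rho$ to identify a collar with $[0,r_0]\times\partial\Omega$, and identify $G$ there with the pullback of $G|_{\partial\Omega}$. Let $\chi(r)$ equal $1$ near $0$ and vanish near $r_0$.

Choose a metric connection $\nabla'$ on $G|_{\partial\Omega}$ preserving $G'$, and let $\Lambda=(1+\nabla'^*\nabla')^{1/2}$ act on each slice. This is a pseudodifferential operator of order one with scalar principal symbol, and it preserves sections of $G'$. Write $|u|_a=\norm{\Lambda^au}_{L^2(\partial\Omega)}$.

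Choose finitely many $(0,1)$-vector fields $\bar Z_i$ spanning $T^{0,1}$ on the collar, with $\bar Z_0r=1$ and $\bar Z_ir=0$ for $i\ge1$. On sections of $G$,
\[
\bar Z_0=\partial_r+R_0,\qquad \bar Z_i=R_i\quad(i\ge1),
\]
where the $R_i$ are first order operators on $\partial\Omega$ depending smoothly on $r$. If $u$ and $\bar Z_0u$ are in $L^2$ and $u$ vanishes near $r_0$, then $r\mapsto u(r)$ is continuous in $H^{-1/2}(\partial\Omega)$. Integrating $\partial_r|u|_{-1/2}^2$ gives
\begin{equation}\label{trace}
|u(0)|_{-1/2}\le C\big(\norm u+\norm{\Lambda^{-1}\bar Z_0u}\big).
\end{equation}

The field $v$ is smooth inside $\Omega$ by ellipticity. By \eqref{trace}, $v_\nu(0)\to v(0)$ in $H^{-1/2}$, so $v(0)$ is a distribution section of $G'$. By \eqref{morrey}, there are smooth bundle maps $\Gamma_i$ with $L=\sum_{i\ge1}\Gamma_iR_i$ on smooth sections of $G'$, hence also on distribution sections. For $i\ge1$, continuity in $r$ gives $R_iv(0)=(\bar Z_iv)|_{r=0}$. Thus $Lv(0)$ is smooth, and
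\begin{equation}\label{levismooth}
|Lv(0)|_{\ell+1/2}\le C\norm{\dbar v}_{H^{\ell+1}},\qquad \ell\ge0 .
\end{equation}
If $v\in\cv_b$, apply \eqref{weighted} to $e^{s\psi/2}v$ with $s=C_0+1$. Estimating the boundary term by \eqref{trace} and \eqref{levismooth}, we get
\begin{equation}\label{base}
\norm v\le C\norm{\dbar v}_{H^1}.
\end{equation}

\smallskip
\emph{Step 3: commutators.}
Fix $\ell\ge1$. For $0<\varepsilon\le1$ put $J=(1+\varepsilon\Lambda)^{-1}$ and $M=\Lambda^\ell J^2$. If $R$ is a differential operator of order $e\in\{0,1\}$ on $\partial\Omega$, then $R-MRM^{-1}$ maps $H^a$ to $H^{a+1-e}$ with norm bounded independently of $\varepsilon$.

Indeed, $R'=\Lambda^\ell R\Lambda^{-\ell}$ differs from $R$ by an operator of order $e-1$, and
\[
MRM^{-1}=R'+2\varepsilon J[R',\Lambda]+(\varepsilon J)^2[[R',\Lambda],\Lambda].
\]
Both commutators have order $e$, and $\varepsilon J:H^a\to H^{a+1}$ has norm at most $1$.

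\smallskip
\emph{Step 4: induction.}
Suppose that $\Lambda^{\ell-1}(\chi v)\in L^2$, as is the case for $\ell=1$. Set
\[
y=\chi e^{s\psi/2}v,\qquad u=My,\qquad a_i=\bar Z_i\psi,\qquad Y_i=\bar Z_i-\tfrac s2a_i .
\]
Below, $C$ denotes constants independent of both $s$ and $\varepsilon$. The letter $K$ denotes quantities of the form
\[
C(s)\big(\norm{\Lambda^{\ell-1}(\chi v)}+\norm v+\norm{\dbar v}_{H^{\ell+1}}\big),
\]
with $C(s)$ independent of $\varepsilon$.

We have $\norm{\Lambda^{-1}u}\le K$. Since $Y_iy=e^{s\psi/2}\bar Z_i(\chi v)$, interior elliptic estimates give $\norm{MY_iy}\le K$. Now
\[
Y_iu=MY_iy+(R_i-MR_iM^{-1})u-\tfrac s2(a_i-Ma_iM^{-1})u,
\]
so Step 3 yields $\norm{Y_iu}\le C\norm u+K$. For fixed $\varepsilon$ we also have $\Lambda u\in L^2$, and then $\partial_ru\in L^2$. So $u\in H^1$, and its boundary values lie in $G'$.

Writing $\bar Z_0=Y_0+\frac s2a_0$ in \eqref{trace} gives $|u(0)|_{-1/2}\le C\norm u+K$. Moreover,
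\[
Lu(0)=MLy(0)+(L-MLM^{-1})u(0).
\]
By \eqref{levismooth} and Step 3, $|Lu(0)|_{1/2}\le C\norm u+K$. Substituting these bounds in \eqref{weighted}, we obtain
\[
(s-C_0)\norm u^2\le C\norm u^2+K^2 .
\]
Fix $s=C_0+C+1$ and let $\varepsilon\to0$. It follows that $\Lambda^\ell y\in L^2$, and that $\norm{\Lambda^\ell(\chi v)}\le K$.

Thus all tangential derivatives of $\chi v$ are in $L^2$. The other derivatives are obtained from $\partial_rv=\bar Z_0v-R_0v$. This proves (b). Together with \eqref{base}, the bounds prove (a) for $t=b$. In a smooth trivialization of the family that preserves $G'$, all the data above can be chosen to depend smoothly on $t$. Hence the constants are uniform on a compact neighborhood of $b$.
\end{proof}

\begin{lemma}\label{parameter}
Let $v_t\in\cv_t$ for $t$ near $b$. If the forms $\dbar v_t$ define a smooth section on $\ol X$, then so do the fields $v_t$.
\end{lemma}

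\begin{proof}
Use a trivialization as at the end of the last proof. Each $\cv_t$ becomes the Fr\'echet space $\cv_b$, and $\dbar$ becomes a smooth family of operators $\dbar_t$. Put $g_t=\dbar_tv_t$. We show by induction on $\mu$ that if $t\mapsto g_t$ is of class $C^\mu$ with values in $C^\infty$, then so is $t\mapsto v_t$.

By Lemma \ref{regular}(a), $v_t$ is locally bounded in $\cv_b$. The same estimate applied to
\[
\dbar_t(v_{t'}-v_t)=g_{t'}-g_t-(\dbar_{t'}-\dbar_t)v_{t'}
\]
shows that $v_t$ is continuous. If $\mu\ge1$, it also shows that the difference quotients in any real direction are Cauchy in $\cv_b$. Their limit satisfies $\dbar_t\dot v_t=\dot g_t-\dot{\dbar}_tv_t$. By induction the right side is $C^{\mu-1}$, and hence so is $\dot v_t$.
\end{proof}

\subsection{Null vectors and flat families}
From now on $\partial X$ is pseudoconvex and $(E,h)$ is Nakano semipositive. All three integrands in \eqref{energy} are then nonnegative.

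\begin{proposition}\label{null}
We have $Q_b(F)=0$ if and only if $F$ has a lift $V$ that is holomorphic on $X_b$, with $\Theta(V)=0$ on $\ol X_b$ and $\Lev(V)=0$ on $\partial X_b$.
\end{proposition}

\begin{proof}
Such a lift has zero energy, so $Q_b(F)=0$. Conversely, if $Q_b(F)=0$, choose lifts $V_\nu=V_0+v_\nu$ with $\ce(V_\nu)\to0$. By \eqref{weighted} with $s=C_0+1$,
\[
\norm{v_\nu-v_\mu}^2\le C\ce(V_\nu-V_\mu)\le2C\big(\ce(V_\nu)+\ce(V_\mu)\big).
\]
So $v_\nu\to v$ and $\dbar v_\nu\to-\dbar V_0$ in $L^2$. By Lemma \ref{regular}(b), $V=V_0+v$ is a smooth holomorphic lift. Convergence in $L^2$ gives $\Theta(V)=0$. Convergence of the boundary values as distributions gives
\[
\int_{\partial X_b}\Lev(V)\,d\sigma=\lim_\nu\int_{\partial X_b}\rho_{p\bar q}\ip{V_\nu^p,V^q}\,d\sigma,
\]
and this limit is zero by the Cauchy--Schwarz inequality.
\end{proof}

\begin{theorem}\label{flat}
Assume that (S) holds at every point, that $\partial X$ is pseudoconvex, and that $(E,h)$ is Nakano semipositive. The following are equivalent.
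\begin{enumerate}
\item $Q_b=0$ for all $b$.
\item For all $b$ and $\tau\in T^{1,0}_{B,b}$, the sections $f\in A_b$ with $Q_b(\tau\otimes f)=0$ generate $W$ at every point of $\ol X_b$.
\item Each $b$ has a neighborhood $U$ and a diffeomorphism $\Phi:U\times\ol X_b\to\ol X\cap\wt\pi^{-1}(U)$ over $U$, holomorphic on $U\times X_b$, such that $\Phi^*(E,h)$ is holomorphically isometric there to the pullback of $(E,h)|_{X_b}$.
\end{enumerate}
\end{theorem}

The bundle in (3) need not be flat along the fibers. For a family in $B\times\C^n$ and a plurisubharmonic weight, (2) shows that it suffices to test the curvature on the single section $dz$.

\begin{proof}
By Cartan's Theorem A, (1) implies (2).

Assume (3). The fields $\eta_j=\Phi_*\partial_j$ are holomorphic, smooth on $\ol X$ and tangent to $\partial X$, and $\eta_j^p\Theta_{p\bar q}=0$. By \eqref{morrey}, $\partial\dbar\rho(\eta_j,\bar\eta_k)=0$ on $\partial X$. So the lift $\eta_j\otimes f^j$ has zero energy, and (1) follows.

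It remains to deduce (3) from (2).

\smallskip
\emph{Step 1: vector fields along one fiber.}
Fix $t$ and $j$. For each $f$ with $Q_t(\partial_j\otimes f)=0$, let $V_f$ be a lift given by Proposition \ref{null}. For two such sections $f,g$, the components $V_f^p\otimes g-f\otimes V_g^p$ define a holomorphic vertical tangential field with values in $W\otimes W$. It vanishes by Lemma \ref{regular}(a).

Near any point of $\ol X_t$, choose such an $f$ and a local holomorphic section $\phi$ of $W^*$ with $\phi(f)\ne0$. Applying $\phi$ to the first factor gives
\[
V_g=\eta_j\otimes g\quad\text{for all such }g,\qquad \eta_j^p=\phi(V_f^p)/\phi(f).
\]
The first equation determines $\eta_j$, so these local fields agree on overlaps. They form a holomorphic lift of $\partial_j$ that is smooth on $\ol X_t$ and tangent to $\partial X$.

A null vector of a semipositive form lies in its kernel. Since the sections $g$ generate $W$, we conclude that
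\begin{equation}\label{kernel}
\eta_j^p\,\Theta_{p\bar q}=0\ \text{ on }\ol X_t,\qquad \partial\dbar\rho(\eta_j,\bar\eta_k)=0\ \text{ on }\partial X_t .
\end{equation}

\smallskip
\emph{Step 2: dependence on the fiber.}
The fiberwise $\dbar$ of $\eta_j-\xi_j$ is that of $-\xi_j$. By Lemma \ref{parameter} with trivial $W$, the field $\eta_j$ is smooth on $\ol X$.

Let $w$ be the derivative of $\eta_j$ along $\bar\eta_k$. Since $\eta_j$ is holomorphic on the fibers, $w=(\partial_{\bar k}\eta_j^\alpha)\partial_\alpha$. This field is vertical and holomorphic on the fibers. It is tangential by \eqref{morrey} and \eqref{kernel}. So $w=0$ by Lemma \ref{regular}(a), and $\eta_j$ is holomorphic on $X$.

\smallskip
\emph{Step 3: integration.}
Let $U$ be a coordinate ball centered at $b=0$. For $\tau\in U$ and $x\in\ol X_0$, let $\Phi(\tau,x)$ be the image of $x$ under the time-one flow of $\tau^j\eta_j+\bar\tau^j\bar\eta_j$. The flow exists because the field is tangent to $\partial X$ and $\wt\pi$ is proper on $\ol X$. Reversing the flow shows that $\Phi$ is a diffeomorphism over $U$. In the interior the trajectories solve $\dot x^p=\tau^j\eta_j^p(x)$, so $\Phi$ is holomorphic in $(\tau,x)$.

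Parallel transport along the trajectories gives isometries $E_x\to E_{\Phi(\tau,x)}$. In a holomorphic frame with connection matrix $\theta=\theta_pdx^p$, the transport equation is $\dot e=-\tau^j\theta(\eta_j)e$. By \eqref{kernel},
\[
\partial_{\bar q}\big(\theta(\eta_j)\big)=-\eta_j^p\,\Theta_{p\bar q}=0 .
\]
The equation therefore has holomorphic coefficients, and the isometries depend holomorphically on $(\tau,x)$. This proves (3).
\end{proof}

\end{document}
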